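\documentclass[12pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}{Problem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bk}{\mathbf{k}}
\DeclareMathOperator{\ML}{MLdeg}
\DeclareMathOperator{\modes}{modes}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
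\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Id}{Id}

\title[ML degree of seemingly unrelated regressions]{Maximum likelihood degree of seemingly unrelated regressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the number of complex solutions of the likelihood equations of Zellner's seemingly unrelated regressions, for any number of equations, each with its own set of covariates. We also determine the largest possible number of modes of the likelihood function: exactly for two equations, and up to a constant factor for any fixed number of equations.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In econometrics and other parts of statistics, one often fits several linear regressions at once, with different covariates and with correlated errors. Such systems were introduced by Zellner \cite{Z} under the name \emph{seemingly unrelated regressions}. Each equation is linear, but the joint likelihood function is not concave, and an iterative method may stop at a local maximum which is not the maximum likelihood estimate. It is therefore useful to know how many critical points and how many local maxima there can be.

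Let $Y\in\R^{N\times p}$ and $X\in\R^{N\times m}$ contain $N$ observations of $p$ responses and $m$ covariates. Put $n=p+m$, and assume $N\geq n$. In a multivariate regression model, the rows of $Y-XB$ are independent centered Gaussian vectors with an unknown covariance matrix $\Sigma$, and the coefficient matrix $B$ is a real point of a given smooth irreducible closed subvariety $\cB\subset\C^{m\times p}$. We refer to $\cB$ as the \emph{model}. Let $S$ be the $n\times n$ Gram matrix of the columns of $Y$ and $-X$, and set
\[
M_B:=\begin{pmatrix}\Id_p\\ B\end{pmatrix},\qquad
f_S(B):=\det(M_B^TSM_B)=\det\big((Y-XB)^T(Y-XB)\big).
\]
Up to a constant, the log-likelihood function is $-\frac N2\log\det\Sigma-\frac12\tr(\Sigma^{-1}M_B^TSM_B)$. For fixed $B$, its only critical point is $\Sigma=\frac1N M_B^TSM_B$. Hence the complex solutions of the likelihood equations correspond to the critical points of $f_S$ on $\cB\setminus\{f_S=0\}$. Their number for general $S$ is the \emph{maximum likelihood degree} (or ML degree) of the model \cite{CHKS}, denoted by $\ML(\cB)$. Likewise, the \emph{modes} of the likelihood function, that is, its strict local maxima, correspond to the strict local minima of $f_S$ on the real points of $\cB$. We write $\modes(\cB)$ for the largest number of modes, as $S$ ranges over the positive definite matrices.

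For $\bk=(k_1,\ldots,k_p)\in\Z_{\geq0}^p$, \emph{Zellner's model} $\cB_\bk$ is the one in which the $i$-th equation has $k_i$ covariates of its own. Thus $m=k_1+\cdots+k_p$, and $\cB_\bk$ is the linear space of block diagonal matrices with blocks of sizes $k_i\times1$. Covariates which occur in all equations, such as an intercept, affect neither of the two invariants (see Remark \ref{rem:common}). We consider the following problem:

\begin{problem}
Compute the ML degree of $\cB_\bk$, and determine how many modes its likelihood function can have.
\end{problem}

The smallest nontrivial case was settled by Drton and Richardson:

\begin{theorem}[\cite{DR}]\label{thm:DR}
The model $\cB_{(1,1)}$ has ML degree five, and its likelihood function can have up to three modes.
\end{theorem}

Drton \cite{D} then studied further small systems with Gr\"obner bases. Systems with nested sets of covariates are known to have a unique critical point \cite{AMP}. To our knowledge, no formula was available for general $\bk$.

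Our first result applies to every model $\cB$. Sending $B$ to the column space of $M_B$, we regard $\cB$ as a locally closed subvariety of the Grassmannian $\G:=\Gr(p,\C^n)$. For a partition $\lambda$ with at most $p$ parts, each at most $m$, let $\Omega^\lambda\subset\G$ be the corresponding Schubert cell, of codimension $|\lambda|$.

\begin{theorem}\label{thm:general}
Let $\cB$ be a model of dimension $d$. For general $g\in\GL_n(\C)$, the integers
$a_\lambda(\cB):=(-1)^{d-|\lambda|}\chi(\cB\cap g\Omega^\lambda)$
are nonnegative. For general $S$, we have
\begin{equation}\label{eq:general}
\ML(\cB)=(-1)^d\chi\big(\cB\setminus\{f_S=0\}\big)=\sum_\lambda a_\lambda(\cB).
\end{equation}
\end{theorem}

For Zellner's model the sum can be evaluated. In the next statement, the symmetric group $\mathfrak S_p$ acts by permuting the variables $x_1,\ldots,x_p$.

\begin{theorem}\label{thm:zellner}
For every $p\geq1$, we have
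\begin{equation}\label{eq:gf}
\sum_{\bk\in\Z_{\geq0}^p}\ML(\cB_\bk)\,x^\bk
=\sum_{\sigma\in\mathfrak S_p}\sigma\Bigg(\prod_{j=1}^p\frac{x_j^{p-j}}{1-x_1x_2\cdots x_j}\;\prod_{i<j}\frac{1+2x_j+x_ix_j}{x_i-x_j}\Bigg).
\end{equation}
In particular, $\ML(\cB_{(k_1,k_2)})=4\min(k_1,k_2)+1$.
\end{theorem}

Many of these critical points can be modes. Let $\Sym(\bk)$ denote the number of symmetric $p\times p$ matrices with nonnegative integer entries and row sums $k_1,\ldots,k_p$.

\begin{theorem}\label{thm:modes}
For every $\bk\in\Z_{\geq 0}^p$, we have
\begin{equation}\label{eq:modes}
\Sym(\bk)\leq\modes(\cB_\bk)\leq\frac{\ML(\cB_\bk)+1}{2}.
\end{equation}
Moreover, the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\modes(\cB_{(k_1,k_2)})=2\min(k_1,k_2)+1$, and all $4\min(k_1,k_2)+1$ solutions of the likelihood equations can be real.
\item $\modes(\cB_\bk)\geq \ML(\cB_\bk)\big/\big(p!\,4^{\binom p2}\big)$.
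\item If all $k_i\leq\kappa$ and $d=k_1+\cdots+k_p\geq 1$, then both $\ML(\cB_\bk)$ and $\modes(\cB_\bk)$ are of the form $d^{d/2}e^{O(d)}$, where the implied constant depends only on $\kappa$.
\end{enumerate}
\end{theorem}

Theorem \ref{thm:DR} is the case $\bk=(1,1)$ of these results. Part (c) shows that the number of modes can grow faster than exponentially, even with a single covariate in each equation. For $p\geq3$ we do not determine the exact number of modes, and we do not evaluate the sum in \eqref{eq:general} for arbitrary overlapping sets of covariates.

In Pl\"ucker coordinates, $f_S$ is a quadratic form divided by the square of a linear form. Zeros of the logarithmic differential of such a quotient were counted by an Euler characteristic in \cite{MRW}, for a general linear form. Here the linear form is fixed, so we combine the logarithmic Chern class method of \cite{CHKS,H} with Kleiman's transversality theorem. The second equality in \eqref{eq:general} rests on the duality between Chern classes of opposite Schubert cells \cite{AMSS}, and on the fact that each Schubert cell is a nested model. The sign of $a_\lambda(\cB)$ is also an instance of the generic vanishing theorem of \cite{SSW}. The lower bound in \eqref{eq:modes} uses the reality theorem of Mukhin, Tarasov and Varchenko \cite{MTV}.

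\medskip

Section \ref{sec:csm} collects the facts about Chern classes and general translates that we need. Theorems \ref{thm:general} and \ref{thm:zellner} are proved in Section \ref{sec:ml}, and Theorem \ref{thm:modes} is proved in Section \ref{sec:modes}. In Section \ref{sec:ex} we work out small cases.

\section{Chern classes and critical points on general translates}\label{sec:csm}

A constructible subset $A$ of a complex projective variety $V$ has a \emph{Chern--Schwartz--MacPherson class} $c_*(A)\in H_*(V)$. We use only the following properties.
\begin{enumerate}[label=(\roman*), ref=\roman*]
\item\label{p1} The class $c_*(A)$ has degree $\chi(A)$, and it is compatible with push-forward along closed embeddings. If $A$ is locally closed and irreducible, then $c_*(A)$ equals $[\overline A]$ plus terms of lower dimension \cite{M}.
\item\label{p2} We have $c_*(A\times A')=c_*(A)\times c_*(A')$, see \cite{Kw}.
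\item\label{p3} If $V$ is smooth and $D=\sum D_i$ is a simple normal crossing divisor, then by \cite{A}
\[
c_*(V\setminus D)=c\big(T_V(-\log D)\big)\cap[V]=\frac{c(T_V)}{\prod_i(1+D_i)}\cap[V].
\]
\item\label{p4} If $A,A'\subset\G$ are constructible and $g\in\GL_n(\C)$ is general, then
\[
\chi(A\cap gA')=\langle c_*(A),c_*(A')\rangle,\qquad\text{where}\quad \langle u,v\rangle:=\int_\G \frac{u\cdot v}{c(T_\G)}.
\]
This is the intersection formula of \cite{Sch}. It applies because Whitney stratifications adapted to $A$ and $gA'$ are transversal by Kleiman's theorem \cite{Kl}.
\end{enumerate}

We fix notation for Schubert cells. The \emph{pivot set} of an $n\times p$ matrix $M$ of rank $p$ is the set $I=\{i_1<\cdots<i_p\}$ such that, for every $a$, the first $a$ rows of $M$ have rank $|I\cap\{1,\ldots,a\}|$. Write $\Delta_J(M)$ for the maximal minor with rows $J=\{j_1<\cdots<j_p\}$. Then
\begin{equation}\label{eq:pivot}
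\Delta_I(M)\neq0,\qquad\text{and}\qquad \Delta_J(M)\neq0\ \Longrightarrow\ j_s\geq i_s\text{ for all }s.
\end{equation}
To $I$ we attach the partition $\lambda=(i_p-p,\ldots,i_1-1)$. The cell $\Omega^\lambda$ consists of the column spaces of the matrices with pivot set $I$. It is the orbit of the coordinate subspace $\C^I$ under the lower triangular group. The orbit of $\C^I$ under the upper triangular group is the opposite cell $\Omega_\lambda$, of dimension $|\lambda|$. Each of the two cells is the complement of $\{\Delta_I=0\}$ in its closure.

The next statement is a case of the duality in \cite{AMSS}. We include the short argument.

\begin{lemma}\label{lem:expand}
For a constructible set $A\subset\G$ and general $g$, we have
\[
c_*(A)=\sum_\lambda\chi(A\cap g\Omega^\lambda)\,c_*(\Omega_\lambda).
\]
\end{lemma}

\begin{proof}
By (\ref{p1}), the classes $c_*(\Omega_\lambda)$ form a basis of $H_*(\G)$. A general $g$ is an upper triangular matrix times a lower triangular one, so $\Omega_\lambda\cap g\Omega^\mu\cong\Omega_\lambda\cap\Omega^\mu$. The diagonal torus acts on the latter variety, with one fixed point if $\lambda=\mu$ and with none otherwise. Hence $\langle c_*(\Omega_\lambda),c_*(\Omega^\mu)\rangle=\delta_{\lambda\mu}$, and the coefficients of $c_*(A)$ are given by (\ref{p4}).
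\end{proof}

\begin{proposition}\label{prop:count}
For $i=1,2$, let $Z_i\subset\G$ be a smooth irreducible locally closed subvariety, and let $s_i$ be a section of $\cO_\G(2)$ such that $Z_i=\overline{Z_i}\setminus\{s_i=0\}$. Put $e=\dim Z_1+\dim Z_2-\dim\G$. For general $g$, the function $\varphi=(g\cdot s_2)/s_1$ has finitely many critical points on $Z_1\cap gZ_2$. Counted with multiplicity, their number is $(-1)^e\chi(Z_1\cap gZ_2)$.
\end{proposition}

\begin{proof}
Choose projective resolutions $\rho_i\colon V_i\to\overline{Z_i}$ which are isomorphisms over $Z_i$, and for which $D_i=V_i\setminus Z_i$ is a simple normal crossing divisor. Let $V$ be the fiber product of $\rho_1$ and $g\rho_2$ over $\G$. We apply Kleiman's theorem to every pair consisting of a stratum of $(V_1,D_1)$ and a stratum of $(V_2,D_2)$. It shows that $V$ is empty or smooth of pure dimension $e$, that the preimages of $D_1$ and $D_2$ have no common component, and that their union $D$ has simple normal crossings. Moreover, $V\setminus D=Z_1\cap gZ_2$.

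The function $\varphi$ is invertible on $V\setminus D$. It has a pole along each component of $D$ coming from $D_1$, and a zero along each component coming from $D_2$. Thus $d\log\varphi$ is a section of $\Omega^1_V(\log D)$ all of whose residues are nonzero, so it does not vanish at any point of $D$. Its zero scheme is therefore a complete subscheme of the affine variety $Z_1\cap gZ_2$, and hence is finite. Its length is $\int_Vc_e(\Omega_V^1(\log D))$, which equals $(-1)^e\chi(V\setminus D)$ by (\ref{p1}) and (\ref{p3}).
\end{proof}

\section{Maximum likelihood degree of a regression model}\label{sec:ml}

For a nondegenerate symmetric matrix $S$, the formula $q_S(M)=\det(M^TSM)$ defines a section of $\cO_\G(2)$. Set $\cU_S:=\G\setminus\{q_S=0\}$ and $\cU:=\cU_{\Id}$. Then $g\,\cU=\cU_S$ for $S=(gg^T)^{-1}$, so a general translate of $\cU$ is the same thing as $\cU_S$ for a general $S$. The space $\C^{m\times p}$ is the chart $\{\Delta_{\{1,\ldots,p\}}\neq0\}$ of $\G$, and on it
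\[
f_S=q_S/\Delta_{\{1,\ldots,p\}}^2.
\]

\begin{proposition}\label{prop:euler}
Let $\cB$ be a model of dimension $d$. For general $S$, all critical points of $f_S$ on $\cB\cap\cU_S$ are nondegenerate, and
\begin{equation}\label{eq:pairing}
\ML(\cB)=(-1)^d\chi(\cB\cap\cU_S)=(-1)^d\langle c_*(\cB),c_*(\cU)\rangle.
\end{equation}
\end{proposition}

\begin{proof}
In view of Proposition \ref{prop:count} and (\ref{p4}), only the nondegeneracy needs proof. Write $M=M_B$. The derivative of $\log f_S$ in a direction $\dot B$ is
\[
2\tr\Big((M^TSM)^{-1}M^TS\begin{pmatrix}0\\ \dot B\end{pmatrix}\Big).
\]
The column space of $M$ is complementary to $0\oplus\C^m$. So we can change the pairing that $S$ induces between these two spaces arbitrarily, while keeping $M^TSM$ fixed. It follows that, for fixed $B$, the map $S\mapsto d\log f_S(B)\in T_B^*\cB$ is a submersion wherever $f_S(B)\neq0$. By generic smoothness, the section $d\log f_S$ is transversal to the zero section for general $S$.
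\end{proof}

The following lemma is the geometric form of the fact that nested models have a unique critical point \cite{AMP}.

\begin{lemma}\label{lem:cell}
For every $\lambda$, we have $\langle c_*(\Omega_\lambda),c_*(\cU)\rangle=(-1)^{|\lambda|}$.
\end{lemma}

\begin{proof}
By (\ref{p4}) and Proposition \ref{prop:count}, it suffices to show that, for general $S$, the function $q_S/\Delta_I^2$ has exactly one critical point on $\Omega_\lambda\cap\cU_S$, and that this point is nondegenerate. Write $S=R^TR$ with $R$ upper triangular. The matrix $R$ preserves $\Omega_\lambda$ and multiplies $\Delta_I|_{\Omega_\lambda}$ by a constant. So we may assume that $S=\Id$.

The upper unitriangular group acts transitively on $\Omega_\lambda$ and preserves $\Delta_I|_{\Omega_\lambda}$. For a strictly upper triangular matrix $\xi$, we have
\[
\frac{d}{d\tau}\Big|_{\tau=0}\log q_{\Id}(e^{\tau\xi}M)=2\tr(P\xi),\qquad P=M(M^TM)^{-1}M^T.
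\]
Thus $M$ is critical exactly when $P$ is upper triangular. As $P$ is symmetric, this means that $P$ is diagonal, that is, the column space of $M$ is a coordinate subspace. The only such point of $\Omega_\lambda$ is $\C^I$. Finally, normalize the rows of $M$ indexed by $I$ to be the identity matrix, and let $u_1,\ldots,u_{|\lambda|}$ be the free entries. By the Cauchy--Binet formula, $q_{\Id}(M)=1+\sum u_i^2+O(\|u\|^4)$, so the critical point is nondegenerate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Apply Proposition \ref{prop:count} to $(\cB,\Delta^2_{\{1,\ldots,p\}})$ and $(\Omega^\lambda,\Delta_I^2)$. It expresses $a_\lambda(\cB)$ as a number of critical points, so $a_\lambda(\cB)\geq0$. By Lemma \ref{lem:expand},
\begin{equation}\label{eq:expand}
c_*(\cB)=\sum_\lambda(-1)^{d-|\lambda|}a_\lambda(\cB)\,c_*(\Omega_\lambda).
\end{equation}
Substituting this in \eqref{eq:pairing} and using Lemma \ref{lem:cell}, we obtain \eqref{eq:general}.
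\end{proof}

We turn to Zellner's model. For $a\in\Z^p$, define
\[
G_a(x_1,\ldots,x_p):=\sum_{\sigma\in\mathfrak S_p}\sigma\Bigg(x^a\prod_{i<j}\frac{1+2x_j+x_ix_j}{x_i-x_j}\Bigg).
\]
Let $\delta=(p-1,\ldots,1,0)$. We put $F_\lambda:=G_{\lambda+\delta}$ if $\lambda$ has at most $p$ parts, and $F_\lambda:=0$ otherwise. By the bialternant formula, $F_\lambda$ is a symmetric polynomial, equal to the Schur polynomial $s_\lambda$ plus terms of higher degree. When we set $x_p=0$, only the terms in which $x_p$ receives the exponent $0$ survive. This gives
\begin{equation}\label{eq:stable}
F_\lambda(x_1,\ldots,x_{p-1},0)=F_\lambda(x_1,\ldots,x_{p-1}).
\end{equation}
Up to a change of variables and a common factor, the $F_\lambda$ are the Segre--Schwartz--MacPherson classes of matrix Schubert cells found by Feh\'er and Rim\'anyi \cite{FR}. We give a direct proof of the statement that we need.

\begin{proposition}\label{prop:coeff}
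The integer $a_\lambda(\cB_\bk)$ is the coefficient $[x^\bk]F_\lambda$.
\end{proposition}

\begin{proof}
Write $\C^n=W_1\oplus\cdots\oplus W_p$, where $W_i$ is the coordinate subspace of dimension $k_i+1$ belonging to the $i$-th response and its covariates. The closure of $\cB_\bk$ in $\G$ is $V=\prod_i\PP(W_i)$, and $\cB_\bk$ is the complement of divisors $H_1,\ldots,H_p$, where $H_i$ is the preimage of a hyperplane of $\PP(W_i)$. Let $h_i$ be the class of $H_i$. The dual of the tautological bundle restricts to $\cE=\bigoplus_i\cO_V(H_i)$. The rows of $g^{-1}$ give general sections $\gamma_1,\ldots,\gamma_n$ of $\cE$. Put $\rho(a)=|I\cap\{1,\ldots,a\}|$. Then $V\cap g\Omega^\lambda$ is the locus where $\gamma_1,\ldots,\gamma_a$ have rank $\rho(a)$ for every $a$.

Let $\pi\colon\mathbb F\to V$ be the bundle of complete flags $0=\cE_0\subset\cE_1\subset\cdots\subset\cE_p=\pi^*\cE$, and let $y_j=c_1(\cE_j/\cE_{j-1})$. Define
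\[
Z=\{\gamma_a\in\cE_{\rho(a)}\text{ for all }a\}\subset\mathbb F,\qquad D_j=Z\cap\{\gamma_{i_j}\in\cE_{j-1}\}.
\]
On $Z\setminus\bigcup D_j$, the space $\cE_j$ is spanned by $\gamma_{i_1},\ldots,\gamma_{i_j}$. Hence $\pi$ maps this set isomorphically onto $V\cap g\Omega^\lambda$.

The variety $Z$, and every intersection of some of the $D_j$, is the zero locus of a general member of a space of sections generating a vector bundle on $\mathbb F$. So these loci are smooth of the expected dimension, and they are transversal to all intersections of the $\pi^{-1}H_i$. Thus the $D_j$ and the $Z\cap \pi^{-1}H_i$ form a simple normal crossing divisor on $Z$. The class of $D_j$ is $y_j$. The bundle $\bigoplus_a\cE_p/\cE_{\rho(a)}$ which cuts out $Z$ has the Chern root $y_j$ with multiplicity $i_j-1$. Also
\[
c(T_{\mathbb F})=\prod_i(1+h_i)^{k_i+1}\prod_{i<j}(1+y_j-y_i),\qquad \prod_j(1+y_j)=\prod_i(1+h_i).
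\]
Therefore (\ref{p3}) gives
\[
\chi(\cB_\bk\cap g\Omega^\lambda)=\int_{\mathbb F}\prod_i(1+h_i)^{k_i-1}\prod_j\Big(\frac{y_j}{1+y_j}\Big)^{i_j-1}\prod_{i<j}(1+y_j-y_i).
\]
The push-forward $\pi_*$ replaces $y$ by $h$, divides by $\prod_{i<j}(h_j-h_i)$, and symmetrizes. In the variables $\xi_i=h_i/(1+h_i)$, we have
\[
\frac{1+h_j-h_i}{h_j-h_i}=\frac{1-2\xi_i+\xi_i\xi_j}{\xi_j-\xi_i},\qquad
\frac{(1+h_i)^{k_i-1}\,dh_i}{h_i^{k_i+1}}=\frac{d\xi_i}{\xi_i^{k_i+1}}.
\]
Writing the integral over $V$ as a residue, we get
\[
\chi(\cB_\bk\cap g\Omega^\lambda)=[\xi^\bk]\sum_{\sigma\in\mathfrak S_p}\sigma\Bigg(\prod_j\xi_j^{i_j-1}\prod_{i<j}\frac{1-2\xi_i+\xi_i\xi_j}{\xi_j-\xi_i}\Bigg).
\]
Under the substitution $\xi_j=-x_{p+1-j}$, the symmetric polynomial on the right becomes $(-1)^{|\lambda|}F_\lambda(x)$. So its coefficient of $\xi^\bk$ is $(-1)^{d+|\lambda|}[x^\bk]F_\lambda$, where $d=\sum k_i$.
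\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zellner}]
The coefficient $[x^\bk]F_\lambda$ vanishes unless $\lambda$ has at most $p$ parts and $|\lambda|\leq m$, and all such $\lambda$ index Schubert cells of $\G$. By Theorem \ref{thm:general} and Proposition \ref{prop:coeff},
\begin{equation}\label{eq:sumF}
\sum_\bk\ML(\cB_\bk)\,x^\bk=\sum_\lambda F_\lambda(x_1,\ldots,x_p).
\end{equation}
The sum of the monomials $x^\lambda$ over the partitions with at most $p$ parts is $\prod_j(1-x_1\cdots x_j)^{-1}$, which proves \eqref{eq:gf}. For $p=2$, the right side of \eqref{eq:gf} simplifies to
\[
\frac{1+3x_1x_2}{(1-x_1)(1-x_2)(1-x_1x_2)}.
\]
With $k=\min(k_1,k_2)$, its coefficient of $x_1^{k_1}x_2^{k_2}$ is $(k+1)+3k$.
\end{proof}

To estimate the ML degree we use a recursion. Write $\mu\sim\lambda$ if the two partitions differ by one box, and let $r(\lambda)$ be the number of distinct nonzero parts of $\lambda$. Thus a box can be removed from $\lambda$ in $r(\lambda)$ ways, and added in $r(\lambda)+1$ ways.

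\begin{lemma}\label{lem:rec}
With $x'=(x_1,\ldots,x_{p-1})$, the coefficient of $x_p^1$ in $F_\lambda(x',x_p)$ equals
\[
2r(\lambda)F_\lambda(x')+\sum_{\mu\sim\lambda}F_\mu(x').
\]
\end{lemma}

\begin{proof}
By \eqref{eq:stable} and symmetry, we may add variables and set them to zero at the end. So we assume that $\lambda_p=0$. Let $a=\lambda+\delta$ and $\theta(x)=x+2+x^{-1}$. Then
\[
\sum_{i=1}^p\theta(x_i)\,G_a=\sum_{i=1}^p(G_{a+e_i}+2G_a+G_{a-e_i}).
\]
We now use the cancellation familiar from the coordinate Bethe ansatz. If $\lambda_i=\lambda_{i+1}$, then
\[
G_{a-e_i}+2G_a+G_{a+e_{i+1}}=0.
\]
Indeed, the left side is the symmetrization of
\[
x^{a-e_i}(1+2x_i+x_ix_{i+1})\prod_{u<v}\frac{1+2x_v+x_ux_v}{x_u-x_v},
\]
which changes sign when $x_i$ and $x_{i+1}$ are exchanged. There are $p-1-r(\lambda)$ such indices $i$, and we are left with
\begin{equation}\label{eq:bethe}
\sum_{i=1}^p\theta(x_i)\,F_\lambda=2\big(r(\lambda)+1\big)F_\lambda+\sum_{\mu\sim\lambda}F_\mu+G_{a-e_p}.
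\end{equation}
In $G_{a-e_p}$, the terms with $\sigma(p)\neq p$ vanish at $x_p=0$. The other terms add up to
\[
\frac{F_\lambda(x')}{x_p}\prod_{i<p}\frac{x_i(1+2x_p+x_ix_p)}{x_i-x_p}
=F_\lambda(x')\Big(\frac1{x_p}+\sum_{i<p}\theta(x_i)+O(x_p)\Big).
\]
The lemma follows by comparing the coefficients of $x_p^0$ in \eqref{eq:bethe}.
\end{proof}

We write $\cB_{1^p}$ for Zellner's model with $p$ equations and one covariate in each.

\begin{corollary}\label{cor:walk}
Set $a_\emptyset(\cB_{1^0})=1$ and $a_\lambda(\cB_{1^0})=0$ for $\lambda\neq\emptyset$. Then, for $p\geq1$,
\begin{equation}\label{eq:walk}
a_\lambda(\cB_{1^p})=2r(\lambda)\,a_\lambda(\cB_{1^{p-1}})+\sum_{\mu\sim\lambda}a_\mu(\cB_{1^{p-1}}),
\end{equation}
where $a_\lambda(\cB_{1^p})=0$ for $|\lambda|>p$. Consequently, $\ML(\cB_{1^p})\leq(1+4\sqrt{2p})^p$.
\end{corollary}

\begin{proof}
Take the coefficient of $x_1\cdots x_{p-1}$ in Lemma \ref{lem:rec}. Summing \eqref{eq:walk} over $\lambda$ gives $\ML(\cB_{1^p})=\sum_\mu(4r(\mu)+1)\,a_\mu(\cB_{1^{p-1}})$. The terms are nonnegative and $r(\mu)\leq\sqrt{2|\mu|}$, so the bound follows by induction.
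\end{proof}

\begin{corollary}\label{cor:split}
If $d=k_1+\cdots+k_p\geq1$, then $\ML(\cB_\bk)\leq\ML(\cB_{1^d})$.
\end{corollary}

\begin{proof}
By \eqref{eq:stable} and \eqref{eq:sumF}, zero entries of $\bk$ do not affect the ML degree. So it suffices to show that replacing an entry $l\geq1$ by $l$ entries equal to $1$ does not decrease it. Let $\cB'$ be the model formed by the other equations. Direct sum of subspaces defines a closed embedding of a product of two Grassmannians into a third one. For $\Omega_\lambda\subset\Gr(l,\C^{2l})$, the image $\Omega_\lambda\oplus\cB'$ is a linear subspace of a standard chart, so it is a model after a permutation of coordinates. From (\ref{p1}), (\ref{p2}), \eqref{eq:pairing} and \eqref{eq:expand}, we get
\[
\ML(\cB_{1^l}\oplus\cB')=\sum_\lambda a_\lambda(\cB_{1^l})\,\ML(\Omega_\lambda\oplus\cB').
\]
All terms are nonnegative. For $\lambda=(l)$, we have $a_\lambda(\cB_{1^l})=[x_1\cdots x_l]s_{(l)}=1$, and $\Omega_{(l)}$ is the model $\cB_{(0,\ldots,0,l)}$. This term gives the required inequality.
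\end{proof}

\begin{remark}\label{rem:common}
Suppose that some covariates occur in all equations, so that the corresponding rows of $B$ are unrestricted. Let $S_0$ be the block of $S$ belonging to these covariates, $S'$ its Schur complement, and $B'$ the remaining part of $B$. Completing the square gives
\[
f_S(B)=\det\big(M_{B'}^TS'M_{B'}+C^TS_0C\big),
\]
where $C$ differs from the unrestricted rows by an affine function of $B'$. At a critical point with $f_S\neq0$ we must have $C=0$. For real data, $C=0$ is the unique minimum when $B'$ is fixed. So deleting these covariates changes neither $\ML$ nor $\modes$. In particular, Theorems \ref{thm:zellner} and \ref{thm:modes}(a) cover two equations with arbitrary sets of covariates, where $k_i$ counts the covariates occurring only in the $i$-th equation.
\end{remark}

\section{Modes of the likelihood function}\label{sec:modes}

A \emph{well} of a continuous function $f$ on a real manifold is a nonempty compact set $K$ such that $f>\min_Kf$ at every point of $\partial K$. A well remains a well after a uniformly small perturbation of $f$, and it contains a local minimum. Conversely, every strict local minimum lies in arbitrarily small wells. For general $S$, the local minima of $f_S$ are nondegenerate by Proposition \ref{prop:euler}. Hence $\modes(\cB_\bk)$ is the largest number of disjoint wells of a function $f_S$ with $S$ positive definite, and it is attained on a nonempty open set of matrices $S$.

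We construct wells from real points of Schubert intersections. Identify $\C^n$ with the space of polynomials in $z$ of degree less than $n$, using the ordered basis $z^{n-1},\ldots,z,1$. The \emph{osculating flag} at $s\in\C$ consists of the spaces of multiples of $(z-s)^j$. The one at $s=\infty$ consists of the spaces of polynomials of bounded degree, and its Schubert cells are the $\Omega^\lambda$.

\begin{theorem}[\cite{EH}, \cite{MTV}]\label{thm:MTV}
Consider Schubert varieties in $\G$ defined by the osculating flags at distinct points of $\R\cup\{\infty\}$. If their codimensions add up to more than $\dim\G$, their intersection is empty. If the codimensions add up to $\dim\G$, the intersection is finite and reduced, and all of its points are real.
\end{theorem}

\begin{proposition}\label{prop:lower}
We have $\modes(\cB_\bk)\geq\Sym(\bk)$.
\end{proposition}

\begin{proof}
Put $d=m=\sum k_i$. Let $L_i$ be the member of dimension $k_i+1$ of the osculating flag at $s=i$. It is spanned by the $s$-derivatives of $(z-s)^{n-1}$ of order at most $k_i$, taken at $s=i$. By Hermite interpolation, $\C^n=L_1\oplus\cdots\oplus L_p$. So $V=\prod_i\PP(L_i)$ is the intersection of the $p$ Schubert varieties $\{E\in\G\mid E\cap L_i\neq0\}$. Their codimensions $d-k_i$ add up to $\dim\G-d$.

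Let $|\lambda|=d$. By Theorem \ref{thm:MTV}, the intersection of $V$ with $\overline{\Omega^\lambda}$ lies in $\Omega^\lambda$, all of its points are real, and there are as many of them as for general flags. Their number is therefore $a_\lambda(\cB_\bk)=[x^\bk]s_\lambda$. By Schur's identity \cite[I.5, Example 4]{Mac},
\begin{equation}\label{eq:schur}
\sum_\lambda s_\lambda=\prod_i\frac1{1-x_i}\prod_{i<j}\frac1{1-x_ix_j}=\sum_\bk\Sym(\bk)\,x^\bk.
\end{equation}
As $\lambda$ varies, we thus obtain $\Sym(\bk)$ distinct real points of $V$. Choose a real hyperplane in each $\PP(L_i)$ which avoids their projections. Then there is a $g\in\GL_n(\R)$ such that $g\cB_\bk$ is an open subset of $V$ containing all of these points.

For $0<t<1$, take $S=g^T\diag(t,t^2,\ldots,t^n)\,g$. Write $\|J\|$ for the sum of the elements of $J$. By the Cauchy--Binet formula,
\[
f_S(B)=\sum_J t^{\|J\|}\Delta_J(gM_B)^2.
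\]
Let $B_0$ correspond to one of our points, and let $I$ be the pivot set of $gM_{B_0}$. By \eqref{eq:pivot}, we have $f_S(B_0)\leq Ct^{\|I\|}$, with $C$ independent of $t$. Choose a closed real ball $K$ around $B_0$ on which $\Delta_I(gM_B)\neq0$, and which contains no other point with pivot set $I$. For $B\in\partial K$, the pivot set $J$ of $gM_B$ then satisfies $\|J\|<\|I\|$, again by \eqref{eq:pivot}. By compactness,
\[
\sum_{\|J\|<\|I\|}\Delta_J(gM_B)^2\geq c>0\qquad\text{on }\partial K.
\]
Hence $f_S\geq c\,t^{\|I\|-1}$ on $\partial K$, and $K$ is a well for small $t$. The balls around the different points can be chosen disjoint.
\end{proof}

For two equations, a different construction gives more wells.

\begin{proposition}\label{prop:two}
We have $\modes(\cB_{(k_1,k_2)})\geq2\min(k_1,k_2)+1$.
\end{proposition}

\begin{proof}
Adding a covariate orthogonal to all the other data increases $f_S$ by a positive function times the square of the new coefficient. This preserves strict local minima. So we may assume that $k_1=k_2=k\geq1$.

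Let $\alpha$ and $\beta$ be nonzero linear forms on $\R^{k+1}$, to be chosen below. After a linear change of coordinates in each of $W_1$ and $W_2$, the two columns of $M_B$ are the vectors $(a,0)$ and $(0,b)$ of $\R^{k+1}\oplus\R^{k+1}$, subject to $\alpha(a)=\beta(b)=1$. For $0<t<1$, put
\[
Q_\pm(a)=\sum_{j=0}^kt^{\pm j}a_j^2,\qquad \Phi(a)=Q_+(a)Q_-(a)=\sum_{i,j}t^{i-j}a_i^2a_j^2.
\]
For $\eta>0$, let $S$ be the positive definite form $(a,b)\mapsto Q_+(a+b)+\eta Q_-(a)$. Writing $Q_+(a,b)$ for the bilinear form of $Q_+$, we have
\[
f_S=f_0+\eta f_1,\qquad f_0=Q_+(a)Q_+(b)-Q_+(a,b)^2,\qquad f_1=Q_-(a)Q_+(b).
\]
The function $f_0$ is nonnegative, and it vanishes exactly when $a$ and $b$ are proportional. We identify its zero set with $Z=\{[a]\in\R\PP^k\mid\alpha(a)\beta(a)\neq0\}$. The restriction of $f_1$ to $Z$ is
\[
\psi=\frac{\Phi}{\alpha^2\beta^2}.
\]
Let $K\subset Z$ be a well of $\psi$, and let $K'$ be the product of $K$ with a closed ball in the normal coordinate $b-a/\beta(a)$. On a neighborhood of $\partial K\times\{0\}$ we have $f_1>\min_K\psi$, and on the rest of $\partial K'$ the function $f_0$ has a positive lower bound. So $K'$ is a well of $f_S$ for small $\eta$. It remains to find $2k+1$ disjoint wells of $\psi$.

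Take $\alpha(a)=\sum_ja_j$, $\gamma(a)=\sum_jja_j$ and $\beta=\alpha+\varepsilon\gamma$. We first choose $t$ so that the following two statements hold.
\begin{enumerate}
\item The function $\Phi/\alpha^4$ has disjoint wells around the $k+1$ points $[e_0],\ldots,[e_k]$, away from $\{\alpha=0\}$.
\item On the affine space $A=\{\alpha=0,\ \gamma=1\}$, the function $\Phi$ has disjoint wells $K_1,\ldots,K_k$ around the points $v_j=e_j-e_{j-1}$.
\end{enumerate}
For (1), note that $\Phi(e_j)=1$, while $\Phi\geq t^{-1}\sum_{i<j}a_i^2a_j^2$, and this sum vanishes only at the points $[e_j]$. For (2), note that $\Phi(v_j)\leq4/t$, while $\Phi\geq t^{-2}\sum_{j-i\geq2}a_i^2a_j^2$, and on $A$ this sum vanishes only at the points $v_j$. In both cases, fixed small balls are wells once $t$ is small enough. (If $k=1$, then $A$ is a point and $K_1=A$.)

Now fix $t$, and let $\varepsilon\to0$. On the wells in (1), the function $\psi$ converges uniformly to $\Phi/\alpha^4$, so they are wells of $\psi$. On the chart $\{\gamma=1\}$, use the coordinates $a=v-\varepsilon se_0$, with $v\in A$ and $s\in\R$. Then $\alpha(a)=-\varepsilon s$ and $\beta(a)=\varepsilon(1-s)$. Hence
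\[
\varepsilon^4\psi\longrightarrow\frac{\Phi(v)}{s^2(1-s)^2}
\]
uniformly on each $K_j\times[\frac14,\frac34]$. These $k$ sets are wells of the limit, and so they are wells of $\psi$ for small $\varepsilon$. They approach the hyperplane $\{\alpha=0\}$, so they are disjoint from the first $k+1$ wells.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:modes}]
The lower bound in \eqref{eq:modes} is Proposition \ref{prop:lower}. For the upper bound, choose a general positive definite $S$ attaining $\modes(\cB_\bk)$. For some $c>0$, we have $f_S(B)\geq c\det(\Id+B^TB)\geq c(1+\|B\|^2)$. So $f_S$ is a positive proper Morse function on $\R^d$. Since $\R^d$ is connected, there are at least $\modes(\cB_\bk)-1$ critical points of index one. Therefore $2\modes(\cB_\bk)-1\leq\ML(\cB_\bk)$.

Part (a) follows from this bound, Theorem \ref{thm:zellner} and Proposition \ref{prop:two}. In this case the critical points of index zero and one account for all complex solutions.

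For (b), expand $\prod_{i<j}(1+2x_j+x_ix_j)=\sum_\nu c_\nu x^\nu$. The $c_\nu$ are nonnegative, with sum $4^{\binom p2}$. Then $F_\lambda=\sum_\nu c_\nu s_{\lambda+\nu}$, where $s_{\lambda+\nu}$ is defined by the bialternant formula. It equals $\pm s_\mu$ if $\lambda+\nu+\delta$ is a permutation of $\mu+\delta$ for a partition $\mu$, and it is zero otherwise. For fixed $\nu$, a given $\mu$ arises from at most $p!$ partitions $\lambda$. By \eqref{eq:sumF} and \eqref{eq:schur}, we get $\ML(\cB_\bk)\leq p!\,4^{\binom p2}\Sym(\bk)$, and (b) follows from \eqref{eq:modes}.

For (c), let $n_\lambda$ be the number of standard tableaux of shape $\lambda$. The number of involutions in $\mathfrak S_d$ is $\sum_{|\lambda|=d}n_\lambda\geq(\sum n_\lambda^2)^{1/2}=\sqrt{d!}$. Summing the entries of the permutation matrix of an involution over blocks of sizes $k_i\times k_j$ gives a matrix counted by $\Sym(\bk)$. Each fiber of this map lies in a double coset of $\prod_i\mathfrak S_{k_i}$, so it has at most $\prod_i(k_i!)^2\leq\kappa^{2d}$ elements. Together with Corollaries \ref{cor:walk} and \ref{cor:split}, this yields
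\[
\kappa^{-2d}\sqrt{d!}\leq\modes(\cB_\bk)\leq\ML(\cB_\bk)\leq\big(1+4\sqrt{2d}\big)^d,
\]
which proves (c).
\end{proof}

\section{Examples}\label{sec:ex}

We illustrate the formulas on models with one covariate in each equation.

\begin{example}
The closure of $\cB_{(1,1)}\cong\C^2$ in $\Gr(2,\C^4)$ is $\PP^1\times\PP^1$. It meets each of $g\Omega^{(2)}$ and $g\Omega^{(1,1)}$ in one point. The closure of $g\Omega^{(1)}$ cuts out a smooth rational curve of bidegree $(1,1)$. Removing from it these two points and its two points at infinity leaves a curve of Euler characteristic $-2$. By additivity, the intersection with the open cell has Euler characteristic $1-(-2)-2=1$. Theorem \ref{thm:general} gives
\[
\ML(\cB_{(1,1)})=1+2+1+1=5,
\]
in agreement with Theorem \ref{thm:DR}.
\end{example}

\begin{example}
For three equations, the recursion \eqref{eq:walk} gives the following values, so that $\ML(\cB_{(1,1,1)})=21$.
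\[
\begin{array}{c|ccccccc}
\lambda&\emptyset&(1)&(2)&(1,1)&(3)&(2,1)&(1,1,1)\\ \hline
a_\lambda&2&7&4&4&1&2&1
\end{array}
\]
This number can be checked without Schubert cells. The equation $q_S=0$ defines a surface of tridegree $(2,2,2)$ in $(\PP^1)^3$. For a general surface of this tridegree, (\ref{p3}) shows that the complement in $\C^3$ has Euler characteristic
\[
[h_1h_2h_3]\,\frac{(1+h_1)(1+h_2)(1+h_3)}{1+2(h_1+h_2+h_3)}=-29.
\]
Our surface has a node at each point where the symmetric matrix $M^TSM$ has rank one. By \cite{HT}, there are $4\big(c_1(\cE)c_2(\cE)-c_3(\cE)\big)=8$ such points. Each node raises the Euler characteristic of the complement by one, and the first equality in \eqref{eq:general} gives $29-8=21$. The eight nodes are solutions of $df_S=0$, but the corresponding matrices $\Sigma$ are singular, so they are not solutions of the likelihood equations.
\end{example}

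\begin{example}
Further iteration of \eqref{eq:walk} gives the table below. Its last two rows are the bounds in \eqref{eq:modes} for the largest number of modes.
\[
\begin{array}{l|cccccc}
p&1&2&3&4&5&6\\ \hline
\ML(\cB_{1^p})&1&5&21&105&585&3629\\
\text{lower bound}&1&2&4&10&26&76\\
\text{upper bound}&1&3&11&53&293&1815
\end{array}
\]
\end{example}

\end{document}
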